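# The Trace Question: counterexamples and a complete answer for separable C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabe and Miller asked whether every continuous linear function on the cone of densely defined traces of a C\*-algebra is given by an element of the Pedersen ideal. We show that the answer is no, and determine exactly the separable C\*-algebras for which it is yes. Counterexamples include an AF algebra and the C\*-algebra of a five-dimensional nilpotent Lie group. We obtain positive answers for all C\*-algebras with Hausdorff primitive ideal space or bounded trace. We also show that the cone of positive traces does not determine the space of self-adjoint traces.

## 1. Introduction

Let $A$ be a C\*-algebra with Pedersen ideal $\mathrm{Ped}(A)$. Let $T_+(A)$ be the cone of positive traces on $\mathrm{Ped}(A)$, and $T_{\mathbb R}(A)$ its real span, both with the topology of pointwise convergence. We also regard elements of $T_+(A)$ as densely defined lower semicontinuous tracial weights. Write $\hat x(\tau)=\tau(x)$. Let $\mathrm{Aff}_0T_+(A)$ be the space of continuous affine real functions on $T_+(A)$ vanishing at $0$. This space and the dual $T_{\mathbb R}(A)^*$ carry their compact-open topologies.

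**The Trace Question** [GM1, Question A]. *Is every $f\in \mathrm{Aff}_0T_+(A)$ of the form $\hat x$ with $x\in\mathrm{Ped}(A)_{\rm sa}$?*

We say that $A$ *satisfies* (TQ) if the answer for $A$ is yes.

### Previous results

Gabe and Miller proved that $\mathrm{Ped}(A)_{\rm sa}\to T_{\mathbb R}(A)^*$ is a quotient map, and that $T_{\mathbb R}(A)^*$ embeds topologically in $\mathrm{Aff}_0T_+(A)$ [GM1, Theorem C, Proposition 6.2]. Thus (TQ) says that their representation theorem holds for all of $\mathrm{Aff}_0T_+(A)$. They showed that (TQ) is Morita invariant and proved it in two situations [GM1, 6.3–6.5]:

* $T_+(A)$ has a compact base, for instance when $\mathrm{Prim}(A)$ is compact;
* the closed ideal generated by any finite subset of $\mathrm{Ped}(A)$ lies in $\mathrm{Ped}(A)$, for instance when $A$ is commutative.

Their recent paper [GM2] quotes these results, and I know of no later progress on the question. The representation theorems of [ERS, Ro, Ca] address a different problem, concerning lower semicontinuous functions on the cone of all extended-valued traces.

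### New results

Call a hereditary C\*-subalgebra of $A$ *local* if it is contained in $\mathrm{Ped}(A)$. Call a nonzero $\tau\in T_+(A)$ *extreme* if every positive trace below $\tau$ is a multiple of $\tau$. We use two conditions.

**Condition (E).** For every $a\in\mathrm{Ped}(A)_+$ there is $b\in\mathrm{Ped}(A)_+$ such that, for every $\varepsilon>0$, the set
$$\{\tau\in T_+(A):\ \tau\text{ extreme},\ \tau(b)\le1,\ \tau(a)\ge\varepsilon\}$$
is relatively compact.

**Tightness.** For every $a\in\mathrm{Ped}(A)_+$ there is a local subalgebra $D$ with the following property. For every $\varepsilon>0$ there is a compact $K\subseteq T_+(A)$ such that each $\tau\in T_+(A)$ with $\|\tau|_D\|\le1$ dominates some $\kappa\in K$ with $(\tau-\kappa)(a)\le\varepsilon$.

**Theorem 1.** *For a separable C\*-algebra $A$ the following are equivalent:*

1. *$A$ satisfies* (TQ);
2. *$T_{\mathbb R}(A)^*$ is complete;*
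3. *$T_{\mathbb R}(A)^*$ is sequentially complete;*
4. *$A$ satisfies* (E);
5. *$A$ is tight.*

*For every σ-unital $A$, the space $\mathrm{Aff}_0T_+(A)$ is the completion of $T_{\mathbb R}(A)^*$, so (1) and (2) remain equivalent.*

**Theorem 2.** *Every tight C\*-algebra, separable or not, satisfies* (TQ). *Each of the following implies that $A$ is tight:*

* (a) *$T_+(A)$ has a compact base;*
* (b) *the closed ideal generated by any element of $\mathrm{Ped}(A)_+$ lies in $\mathrm{Ped}(A)$;*
* (c) *every point of $\mathrm{Prim}(A)$ has a neighbourhood with compact closure, for instance when $\mathrm{Prim}(A)$ is Hausdorff;*
* (d) *$A$ has bounded trace: $\sup_{\pi\text{ irreducible}}\mathrm{Tr}\,\pi(x)<\infty$ for all $x\in\mathrm{Ped}(A)_+$.*

Cases (a) and (b) recover the results of [GM1], while (c) and (d) are new. Case (d) includes all subhomogeneous algebras and all Fell algebras.

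The next theorem answers the Trace Question negatively. It also shows that allowing more elements of $A$ does not help.

**Theorem 3.** *There are a separable AF algebra $A$, all of whose irreducible representations are finite-dimensional, and a function $f\in\mathrm{Aff}_0T_+(A)$, such that $f\ne\hat y-\hat z$ whenever $y,z\in A_+$ are finite on every trace in $T_+(A)$.*

**Theorem 4.** *There are separable AF algebras $A,A'$ such that $T_+(A)\cong T_+(A')$ as topological cones, but $T_{\mathbb R}(A)\not\cong T_{\mathbb R}(A')$ as topological vector spaces.*

For $d\ge1$, let $G_d$ be the threadlike nilpotent group of dimension $d+2$. It is the simply connected Lie group whose Lie algebra has basis $X,Y_0,\dots,Y_d$ and nonzero brackets $[X,Y_j]=Y_{j+1}$ for $0\le j<d$. Thus $G_1$ is the Heisenberg group and $G_2$ is the Engel group.

**Theorem 5.** *$C^*(G_d)$ satisfies* (TQ) *if and only if $d\le2$.*

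Separability is needed for (1)⇒(4) in Theorem 1; see Remark 5.4. For algebras that are not σ-unital we obtain only sufficient conditions.

### Sources of ideas

Condition (E) is modelled on the "regularly decreasing" condition of Bierstedt, Meise and Summers [BMS], which characterises completeness of certain weighted inductive limits of function spaces. Tightness is an order-theoretic version of Grothendieck's quasinormability. Combining Jordan decompositions with the Krein–Smulian theorem comes from [GM1, §6]. The gluing in Section 6 follows the pattern of Köthe's incomplete (LB)-space [Kö, §31.6]. The oscillation count in Theorem 3 is familiar from the theory of differences of semicontinuous functions [HOR].

## 2. Preliminaries

For a C\*-algebra $D$, let $T^b(D)$ be the space of bounded self-adjoint traces, a weak\*-closed subspace of $(D_{\rm sa})^*$. Let $T_{\le1}(D)$ be the set of positive traces of norm at most one. We use the following facts.

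* **(P1)** The local subalgebras are upward directed with union $\mathrm{Ped}(A)$. They include $\overline{aAa}$ for every $a\in\mathrm{Ped}(A)_+$. Every $\tau\in T_{\mathbb R}(A)$ is bounded on each of them [GM1, §2].
* **(P2)** $T_{\mathbb R}(A)$ and $T^b(D)$ are vector lattices, and $\|\sigma\|=\|\sigma^+\|+\|\sigma^-\|$ in $T^b(D)$. Restriction to a local subalgebra is a lattice homomorphism [GM1, §3].
* **(P3)** A subset of $T_{\mathbb R}(A)$ is relatively compact if and only if it is pointwise bounded on $\mathrm{Ped}(A)$ [GM1, Lemma 4.2].
* **(P4)** $T_{\mathbb R}(A)^*=\{\hat x:x\in\mathrm{Ped}(A)_{\rm sa}\}$, and this is a topological subspace of $\mathrm{Aff}_0T_+(A)$ [GM1, Theorem 4.3, Proposition 6.2].
* **(P5)** $T_{\le1}(D)$ is a Choquet simplex, being the tracial state space of the forced unitisation. Every continuous affine function on it that vanishes at $0$ is evaluation at an element of $D_{\rm sa}$ [GM1, Remark 3.2, Proposition 6.1].

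Recall that $\mathrm{Ped}(A)$ is contained in every dense ideal. For $\tau\in T_+(A)$, $b\in\mathrm{Ped}(A)_+$ and $y,z\in A$,
$$\tau(ybz)=\tau(b^{1/2}zyb^{1/2}),\qquad |\tau(ybz)|\le\|y\|\|z\|\tau(b).\tag{2.1}$$

A σ-unital algebra has an approximate unit of positive contractions $e_n$ with $e_{n+1}e_n=e_n$. We call such an approximate unit *standard*. The $e_n$ lie in $\mathrm{Ped}(A)$ and generate a dense ideal, so each $x\in\mathrm{Ped}(A)$ is a finite sum $\sum_j y_je_nz_j$ for some $n$. By (2.1), for each $x\in\mathrm{Ped}(A)_{\rm sa}$ there are $n$, $C>0$ and a self-adjoint $x'\in\overline{e_nAe_n}$ with
$$\hat x=\hat x'\quad\text{and}\quad|\hat x|\le C\hat e_n\quad\text{on }T_+(A).\tag{2.2}$$

**Lemma 2.1.** *For each $f\in\mathrm{Aff}_0T_+(A)$ there is $a\in\mathrm{Ped}(A)_+$ with $|f|\le\hat a$.*

*Proof.* Since $\mathrm{Ped}(A)$ is spanned by its positive elements, the sets $\{\hat a<1\}$ with $a\in\mathrm{Ped}(A)_+$ form a neighbourhood base at $0$ in $T_+(A)$. Choose one on which $|f|<1$, and use homogeneity. ∎

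Each $\tau\in T_+(A)$ has the form $\bar\tau\circ\pi_\tau$, where $\pi_\tau$ is a nondegenerate representation and $\bar\tau$ is a faithful normal semifinite trace on $M=\pi_\tau(A)''$ [Di, Chapter 6]. A positive central contraction $z\in M$ defines a trace $\tau_z=\bar\tau(z\pi_\tau(\cdot))$ with $0\le\tau_z\le\tau$.

**Lemma 2.2.** *Let $D$ be local, $\tau\in T_+(A)$, and $\sigma\in T^b(D)$ with $0\le\sigma\le\tau|_D$. Then $\sigma=\omega|_D$ for some $\omega\in T_+(A)$ with $\omega\le\tau$. In particular, if $\tau$ is extreme and $\tau|_D\neq0$, then $\tau|_D/\|\tau|_D\|$ is an extreme point of $T_{\le1}(D)$.*

*Proof.* The weak closure of $\pi_\tau(D)$ is a corner $qMq$, with $\bar\tau(q)=\|\tau|_D\|<\infty$. Being dominated by $\tau|_D$, the trace $\sigma$ induces a normal trace on $qMq$ dominated by $\bar\tau$. Its Radon–Nikodym derivative is a positive contraction in $Z(qMq)=Z(M)q$. Lift it to a positive contraction $z\in Z(M)$ and take $\omega=\tau_z$. ∎

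For a closed ideal $I$, put $\tau_I=\tau_z$, where $z$ is the unit of the weak closure of $\pi_\tau(I)$. Then $\tau_I=\tau$ on $I_+$, and $\tau_I=0$ on $J_+$ for every closed ideal $J$ with $I\cap J=0$. If $\tau|_I$ is bounded, then $\|\tau_I\|=\bar\tau(z)=\|\tau|_I\|$.

## 3. Tightness implies (TQ)

**Proposition 3.1.** *Every tight C\*-algebra satisfies* (TQ).

*Proof.* Let $f\in\mathrm{Aff}_0T_+(A)$, and extend it linearly to $T_{\mathbb R}(A)$. Choose $a$ as in Lemma 2.1, and then $D$ as in the definition of tightness. Enlarging $D$, we may assume $a\in D$.

Define a seminorm on $T^b(D)$ by $\|\sigma\|_a=|\sigma|(a)$. By (P2),
$$|f(\tau)|\le\tau^+(a)+\tau^-(a)=\|\tau|_D\|_a\qquad(\tau\in T_{\mathbb R}(A)).$$
Let $\Gamma\subseteq T^b(D)\oplus\mathbb R$ be the closure of
$$\{(\tau|_D,f(\tau)):\tau\in T_{\mathbb R}(A)\}$$
for the seminorm $\|\sigma\|_a+|t|$. Then $\Gamma$ is a linear subspace, and
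$$|t|\le\|\sigma\|_a\qquad\text{for all }(\sigma,t)\in\Gamma.\tag{3.1}$$
We shall show that $\Gamma$ is weak\*-closed in $(D_{\rm sa}\oplus\mathbb R)^*$.

*Step 1: a decomposition.* Fix $\varepsilon>0$ and the corresponding compact set $K$. We claim that whenever $(\sigma,t)\in\Gamma$ and $\|\sigma\|\le1$, we can write
$$\sigma=(\kappa_+-\kappa_-)|_D+\rho_+-\rho_-,\qquad \kappa_\pm\in K,\quad \rho_\pm\in T_{\le1}(D),\quad\rho_\pm(a)\le2\varepsilon.\tag{3.2}$$

Choose $\tau\in T_{\mathbb R}(A)$ with $\|\sigma-\tau|_D\|_a\le\varepsilon$. By Lemma 2.2 there are $\omega_\pm\in T_+(A)$ with $\omega_\pm|_D=\sigma^\pm\wedge(\tau^\pm|_D)$. Then $\|\omega_\pm|_D\|\le1$, and
$$0\le\sigma^\pm-\omega_\pm|_D=\big(\sigma^\pm-(\tau|_D)^\pm\big)^+\le\big|\sigma-\tau|_D\big|.$$
Tightness gives $\kappa_\pm\in K$ with $\kappa_\pm\le\omega_\pm$ and $(\omega_\pm-\kappa_\pm)(a)\le\varepsilon$. Now $\rho_\pm=\sigma^\pm-\kappa_\pm|_D$ satisfy (3.2).

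*Step 2: weak\*-closedness.* By the Krein–Smulian theorem, it suffices to consider a net $(\sigma_i,t_i)$ in $\Gamma$, with $\|\sigma_i\|\le1$, that converges weak\* to some $(\sigma,t)$.

Fix $\varepsilon>0$ and decompose each $\sigma_i$ as in (3.2). Since $\Gamma$ is a subspace, (3.1) gives
$$|t_i-f(\kappa_{i,+})+f(\kappa_{i,-})|\le\|\rho_{i,+}-\rho_{i,-}\|_a\le4\varepsilon.$$
Pass to a subnet along which $\kappa_{i,\pm}\to\kappa_\pm$ in $K$ and $\rho_{i,\pm}\to\rho_\pm$ in $T_{\le1}(D)$. Put $\kappa=\kappa_+-\kappa_-$. Then $\sigma-\kappa|_D=\rho_+-\rho_-$ and $\rho_\pm(a)\le2\varepsilon$. Using continuity of $f$ on $K$, we obtain
$$\|\sigma-\kappa|_D\|_a\le4\varepsilon,\qquad|t-f(\kappa)|\le4\varepsilon.$$
As $\varepsilon$ was arbitrary, $(\sigma,t)\in\Gamma$.

*Step 3: separation.* By (3.1), $(0,1)\notin\Gamma$. The Hahn–Banach theorem gives a weak\*-continuous functional that vanishes on $\Gamma$ and equals $1$ at $(0,1)$. It has the form $(\sigma,t)\mapsto t-\sigma(x)$ with $x\in D_{\rm sa}$. Hence $f=\hat x$. ∎

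## 4. Criteria for tightness

We say that $A$ *has enough extreme traces* if finite sums of extreme traces, including the empty sum, are dense in $T_+(A)$.

**Lemma 4.1.** *If $A$ has enough extreme traces and satisfies* (E), *then $A$ is tight.*

*Proof.* Given $a$, take $b$ as in (E). Replacing $b$ by $a+b$, assume $b\ge a$. Put $D=\overline{bAb}$ and $r=\|b\|+1$. For $\varepsilon>0$, let
$$K=r\cdot\overline{\rm conv}\big(\{0\}\cup\{\tau\text{ extreme}:\tau(b)\le1,\ \tau(a)\ge\varepsilon/r\}\big).$$
This set is compact by (E) and (P3). Hence
$$F=K+\{\rho\in T_+(A):\rho(a)\le\varepsilon\}$$
is closed.

Let $\tau=\sum_j\tau_j$ be a finite sum of extreme traces with $\tau(b)<r$. Let $J$ be the set of indices with $\tau_j(a)>(\varepsilon/r)\tau_j(b)$. For $j\in J$ we have $\tau_j(b)>0$, so
$$\sum_{j\in J}\tau_j=\sum_{j\in J}\tau_j(b)\,\frac{\tau_j}{\tau_j(b)}\in K,\qquad\sum_{j\notin J}\tau_j(a)\le\varepsilon.$$
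Thus $\tau\in F$. By density, $F$ contains the open set $\{\hat b<r\}$, which contains every positive trace with $\|\tau|_D\|\le1$. ∎

For an irreducible representation $\pi$, write $\theta_\pi=\mathrm{Tr}\circ\pi$. If $A$ is liminal, then $\theta_\pi\in T_+(A)$, and the extreme traces are exactly the positive multiples of the $\theta_\pi$. This is the standard correspondence between characters and traceable factor representations [Di, §6.7].

**Lemma 4.2.** *If $A$ is σ-unital or liminal, then it has enough extreme traces.*

*Proof.* In the σ-unital case we use Choquet's method of caps. Let $(e_n)$ be a standard approximate unit and $\tau\in T_+(A)$. Choose $\delta_n>0$ so that $h=\sum_n\delta_n\hat e_n$ satisfies $h(\tau)\le1$. The function $h\colon T_+(A)\to[0,\infty]$ is additive, homogeneous, lower semicontinuous and nonzero away from $0$. The convex set $\{h\le1\}$ is compact by (2.2) and (P3).

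Let $\omega$ be a nonzero extreme point of this set, so that $h(\omega)=1$. A decomposition $\omega=\omega_1+\omega_2$ into nonzero positive traces expresses $\omega$ as a convex combination of the $\omega_i/h(\omega_i)$. So $\omega$ is an extreme trace, and the Krein–Milman theorem finishes this case.

Now let $A$ be liminal. By Hahn–Banach, it suffices to show that if $x\in\mathrm{Ped}(A)_{\rm sa}$ has $\theta_\pi(x)\ge0$ for all $\pi$, then $\hat x\ge0$ on $T_+(A)$. Choose a local $D\ni x$. As $D$ is liminal, each nonzero extreme point of $T_{\le1}(D)$ is the normalised trace of a finite-dimensional irreducible representation of $D$. Since $D$ is hereditary, that representation is the nondegenerate part of $\pi|_D$ for an irreducible representation $\pi$ of $A$ [Pe, §4.1]. Thus $x$ is nonnegative at all extreme points of $T_{\le1}(D)$, and hence on all of $T_{\le1}(D)$. ∎

**Proof of Theorem 2.** The first assertion is Proposition 3.1. Fix $a\in\mathrm{Ped}(A)_+$.

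(a) By compactness, some $b\in\mathrm{Ped}(A)_+$ has $\hat b\ge1$ on the base. For $D=\overline{bAb}$, the set $K=\{\tau\in T_+(A):\|\tau|_D\|\le1\}$ is then compact. Take $\kappa=\tau$.

(b) Let $D$ be the closed ideal generated by $a$. Take $K=T_{\le1}(A)$ and $\kappa=\tau_D$.

For (c) and (d), note that by the definition of the Pedersen ideal, $a\le\sum_{j=1}^n a_j$ with $a_j,g_j\in A_+$ and $g_ja_j=a_j$. The element $a'=\sum_j(2g_j-1)_+$ lies in $\mathrm{Ped}(A)_+$, and for every representation $\pi$,
$$\pi(a)\ne0\ \Longrightarrow\ \|\pi(a')\|\ge1.\tag{4.1}$$

(c) By (4.1), the set $\{P\in\mathrm{Prim}(A):a\notin P\}$ is contained in $\{P:\|a'+P\|\ge1\}$, which is compact [Di, 3.3.7]. By hypothesis, its closure $F$ is therefore compact. Let $I$ be the closed ideal generated by $a$, and let $J=\bigcap_{P\in F}P$. Each primitive ideal contains $I$ or $J$, so $I\cap J=0$.

By compactness there is $b\in\mathrm{Ped}(A)_+$ lying in no $P\in F$. The ideal $\mathrm{span}(AbA)+J$ is then dense, so it contains $\mathrm{Ped}(A)$. By (2.1) and (P3), the set
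$$K=\{\kappa\in T_+(A):\kappa(b)\le\|b\|,\ \kappa|_{J\cap\mathrm{Ped}(A)}=0\}$$
is compact. Take $D=\overline{bAb}$ and $\kappa=\tau_I$.

(d) Here $A$ is liminal. If an extreme trace $t\theta_\pi$ is nonzero at $a$ and at most $1$ at $a'$, then $t\le1$ by (4.1). The set of all $t\theta_\pi$ with $0<t\le1$ is relatively compact by hypothesis and (P3). So (E) holds with $b=a'$, and Lemmas 4.1 and 4.2 apply. ∎

## 5. Completeness and the necessity of (E)

**Proposition 5.1.** *If $A$ is σ-unital, then $\mathrm{Aff}_0T_+(A)$ is the completion of $T_{\mathbb R}(A)^*$.*

*Proof.* By (P3), every compact subset of $T_+(A)$ lies in a compact convex subset $K$ containing $0$. Every continuous affine function on $K$ is a uniform limit of functions $\hat x+c$ with $c\in\mathbb R$ [Al, Corollary I.1.5]. If the function vanishes at $0$, the constants tend to $0$. This proves density.

For completeness, it suffices to show that a real function $f$ on $T_+(A)$ that is continuous on compact sets is continuous. Otherwise there are $\tau$ and $\varepsilon>0$ such that $\tau$ lies in the closure of
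$$F=\{\sigma:|f(\sigma)-f(\tau)|\ge\varepsilon\}.$$
Let $(e_n)$ be a standard approximate unit. By (2.2) and (P3), the set
$$K_0=\{\sigma\in T_+(A):\sigma(e_n)=\tau(e_n)\text{ for all }n\}$$
is compact. So $F\cap K_0$ is compact and misses some closed neighbourhood $U$ of $\tau$.

Choose $\sigma_j\in F\cap U$ with $|\sigma_j(e_n)-\tau(e_n)|<1/j$ for $n\le j$. Again by (2.2) and (P3), this sequence has compact closure. Any cluster point lies in $U\cap K_0$. It also lies in $F$, since $f$ is continuous on that closure. This is a contradiction. ∎

We now use Edwards' separation theorem [Al, Theorem II.3.10]. It states that if $\varphi\le\psi$ are real functions on a Choquet simplex, with $\varphi$ convex and upper semicontinuous and $\psi$ concave and lower semicontinuous, then some continuous affine function lies between them.

**Lemma 5.2.** *Let $a,c\in\mathrm{Ped}(A)_+$, and let $\tau_k$ be extreme traces with $\tau_k(a)=1$ and $\tau_k(c)\to\infty$. Then there is $x\in\mathrm{Ped}(A)_{\rm sa}$ such that $|\hat x|\le\hat a$ on $T_+(A)$ and $(\tau_k(x))_k$ diverges.*

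*Proof.* Choose a local $D$ containing $a$ and $c$, and put $m_k=\|\tau_k|_D\|$. Since $m_k\to\infty$, we may pass to a subsequence with $m_{k+1}\ge5m_k$. By Lemma 2.2, $\omega_k=\tau_k|_D/m_k$ is an extreme point of the simplex $Q=T_{\le1}(D)$.

Starting with $g_0=0$, we construct continuous affine functions $g_k$ on $Q$ such that
$$|g_k|\le\hat a,\qquad|g_k-g_{k-1}|\le2/m_k,\qquad g_k(\omega_k)=(-1)^k/m_k.$$
Given $g_{k-1}$, put
$$\varphi=\max(-\hat a,\ g_{k-1}-2/m_k),\qquad\psi=\min(\hat a,\ g_{k-1}+2/m_k).$$
Then $\varphi\le g_{k-1}\le\psi$. Since $|g_{k-1}(\omega_k)|\le\hat a(\omega_k)=1/m_k$, we have $\varphi(\omega_k)=-1/m_k$ and $\psi(\omega_k)=1/m_k$.

Redefine both functions at $\omega_k$ to be $(-1)^k/m_k$. This can only raise $\varphi$ and lower $\psi$, and it does so at an extreme point. The hypotheses of Edwards' theorem therefore still hold, and the theorem supplies $g_k$.

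The $g_k$ converge uniformly to a continuous affine function $g$ with $|g|\le\hat a$. In particular $g(0)=0$, so by (P5), $g$ is evaluation at some $x\in D_{\rm sa}$. Then $|\hat x|\le\hat a$ on $T_+(A)$, and
$$|\tau_k(x)-(-1)^k|=m_k|g(\omega_k)-g_k(\omega_k)|\le m_k\sum_{j>k}\frac2{m_j}\le\frac12.\qquad∎$$

**Proposition 5.3.** *If $A$ is separable and fails* (E), *then $T_{\mathbb R}(A)^*$ is not sequentially complete.*

*Proof.* Suppose that (E) fails at $a$. Let $(e_n)$ be a standard approximate unit, and put $D_n=\overline{e_nAe_n}$. For each $n$, apply the failure of (E) with $b=a+e_{n+1}$, use (P3), and normalise at $a$. We obtain $c_n\in\mathrm{Ped}(A)_+$ and extreme traces $\tau_{n,k}$ with
$$\tau_{n,k}(a)=1,\qquad\sup_k\tau_{n,k}(e_{n+1})<\infty,\qquad\lim_k\tau_{n,k}(c_n)=\infty.$$
We have $\|\tau_{n,k}|_{D_n}\|\le\tau_{n,k}(e_{n+1})$, and $D_n$ is separable. After passing to a subsequence in $k$, we may assume that $(\tau_{n,k}(x))_k$ converges for every $x\in D_n$.

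Consider the space of those $f\in\mathrm{Aff}_0T_+(A)$ with $|f|\le C\hat a$ for some $C\ge0$, normed by the least such $C$. This is a Banach space, because Cauchy sequences converge uniformly on each open set $\{\hat a<r\}$. Let $Y$ be the norm closure of its intersection with $T_{\mathbb R}(A)^*$, and put
$$Y_n=\{f\in Y:(f(\tau_{n,k}))_k\text{ converges}\}.$$
The evaluations at $\tau_{n,k}$ are contractive, so $Y_n$ is a closed subspace of $Y$. It is proper by Lemma 5.2. By (2.2),
$$Y\cap T_{\mathbb R}(A)^*\subseteq\bigcup_nY_n.$$

Baire's theorem now gives $f\in Y\setminus T_{\mathbb R}(A)^*$. Some sequence in $T_{\mathbb R}(A)^*$ converges to $f$ in the norm of $Y$, hence uniformly on compact subsets of $T_+(A)$. By (P4), it is a Cauchy sequence with no limit in $T_{\mathbb R}(A)^*$. ∎

**Proof of Theorem 1.** Proposition 5.1 gives the last assertion and (1)⇔(2). The implication (2)⇒(3) is trivial, and (3)⇒(4) is Proposition 5.3. Lemmas 4.1 and 4.2 give (4)⇒(5), and Proposition 3.1 gives (5)⇒(1). ∎

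By Lemma 2.1, one may replace $\hat a$ and $\hat b$ in (E) by nonnegative elements of $\mathrm{Aff}_0T_+(A)$. So, among separable algebras, (TQ) depends only on the topological cone $T_+(A)$.

**Remark 5.4.** A σ-unital algebra can satisfy (TQ) and fail (E). Let $M=\prod_{m,k\ge1}M_k$. For $n\ge0$, let $u_n\in M$ have $(m,k)$-coordinate $1_k$ if $m\le n$, and $e_{11}$ otherwise. Put $A=\overline{\bigcup_nu_nMu_n}$, and let $\theta_{m,k}$ be the unnormalised coordinate traces. They are extreme. Since $\theta_{n+1,k}(u_0)=\theta_{n+1,k}(u_n)=1$ and $\theta_{n+1,k}(u_{n+1})=k$, (2.2) shows that (E) fails at $u_0$.

Bounded traces on the finite von Neumann algebra $u_nMu_n$ factor through its centre-valued trace. By (2.2) and Hahn–Banach, the $\theta_{m,k}$ therefore generate a dense subcone of $T_+(A)$. Any $f\in\mathrm{Aff}_0T_+(A)$ satisfies $|f|\le C\hat u_n$ for some $C$ and $n$. Multiply the $(m,k)$-coordinate of $u_n$ by $f(\theta_{m,k})/\theta_{m,k}(u_n)$. This gives an element of $u_nMu_n\subseteq\mathrm{Ped}(A)$ representing $f$.

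## 6. The AF examples

Given unital C\*-algebras $B_m$ and nonzero projections $p_m\in B_m$, for $m\ge1$, put
$$P=(p_m)_m,\qquad A=\bigoplus_mB_m+\mathbb CP\ \subseteq\ \prod_mB_m.\tag{6.1}$$
Let $\chi\colon A\to\mathbb C$ be the character that vanishes on $\bigoplus_mB_m$. The projections
$$u_n=(1,\dots,1,p_{n+1},p_{n+2},\dots),\qquad n\ge0,$$
form a standard approximate unit. The algebra $A$ is an inductive limit of the algebras $B_1\oplus\dots\oplus B_n\oplus\mathbb C$. So it is a separable AF algebra if every $B_m$ is.

**Lemma 6.1.** *The map $\tau\mapsto((\tau|_{B_m})_m,\tau(P))$ is an isomorphism of topological cones from $T_+(A)$ onto*
$$\Big\{((\tau_m)_m,t)\in\prod_mT_+(B_m)\times[0,\infty):\ \sum_m\tau_m(p_m)\le t\Big\}.$$

*Proof.* The map is linear and continuous, and takes values in this set. A point of the set is the image of
$$x\mapsto\sum_m\tau_m(x_m)+\Big(t-\sum_m\tau_m(p_m)\Big)\chi(x),$$
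which is a lower semicontinuous tracial weight that is finite on every $u_n$.

Suppose that the images of a net $(\sigma_i)$ converge to the image of $\sigma$. Then $\sigma_i(u_n)\to\sigma(u_n)$, so the restrictions to $u_nAu_n$ are eventually bounded. They converge to $\sigma$ on a dense subspace of $u_nAu_n$, and hence on all of it. By (2.2), $\sigma_i\to\sigma$. This proves both injectivity and continuity of the inverse. ∎

### Proof of Theorem 3

*The building block.* Inside $\prod_{k\ge2}M_k$, let
$$p=(e_{11})_k,\qquad B=\bigoplus_{k\ge2}M_k+\mathbb Cp+\mathbb C1.$$
This is a unital AF algebra. Its irreducible representations are the coordinate maps, with unnormalised traces $\theta_k$, and two characters $\theta_\infty,\theta_0$, with $\theta_\infty(p)=1$ and $\theta_0(p)=0$. For $w\in B_+$,
$$\liminf_{k\to\infty}\theta_k(w)\ge\lim_{k\to\infty}\theta_k(pwp)=\theta_\infty(w).\tag{6.2}$$
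The self-adjoint element $s=p-(\tfrac2k1_k)_k\in B$ satisfies
$$\theta_k(s)=-1\quad(2\le k<\infty),\qquad\theta_\infty(s)=1,\qquad\theta_0(s)=0.$$
In every case $|\theta(s)|=\theta(p)$.

*The algebra and the function.* Put
$$B_m=B^{\otimes4^m},\qquad p_m=p^{\otimes4^m},\qquad s_m=s^{\otimes4^m},$$
and form $A$ as in (6.1). All its irreducible representations are finite-dimensional.

The extreme traces of $B_m$ are multiples of tensor products of the traces just listed. Hence $|\tau(s_m)|\le\tau(p_m)\le\tau(P)$ for all $\tau\in T_+(A)$. The series
$$f(\tau)=\sum_{m\ge1}2^{-m}\tau(s_m)$$
therefore converges uniformly on each open set $\{\hat P<r\}$. It defines an element $f\in\mathrm{Aff}_0T_+(A)$.

*Non-representability.* Suppose that $f=\hat y-\hat z$, where $y,z\in A_+$ are finite on every trace in $T_+(A)$. Fix $m$. For $\mathbf k\in\{2,3,\dots,\infty\}^{4^m}$, let $\theta_{\mathbf k}$ be the corresponding product trace on $B_m$, regarded as a bounded trace on $A$. Then
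$$\theta_{\mathbf k}(P)=1,\qquad f(\theta_{\mathbf k})=2^{-m}(-1)^{\#\{j\,:\,k_j<\infty\}}.$$

Suppose that $\mathbf k$ has an infinite coordinate, and let $\mathbf k(l)$ be obtained by replacing that coordinate with a finite $l$. Put
$$\alpha_l=\theta_{\mathbf k(l)}(y)-\theta_{\mathbf k}(y),\qquad\beta_l=\theta_{\mathbf k(l)}(z)-\theta_{\mathbf k}(z).$$
Slicing in the other tensor factors and applying (6.2) gives $\liminf\alpha_l\ge0$ and $\liminf\beta_l\ge0$. The sign of $f$ changes, so $|\alpha_l-\beta_l|=2^{1-m}$. Thus, for large $l$,
$$\alpha_l+\beta_l=|\alpha_l-\beta_l|+2\min(\alpha_l,\beta_l)\ge2^{-m}.$$

Start at $(\infty,\dots,\infty)$ and make the $4^m$ coordinates finite one at a time in this way. We obtain a bounded positive trace $\tau_m$, factoring through $B_m$, with
$$\tau_m(P)=1,\qquad\tau_m(y+z)\ge4^m2^{-m}=2^m.$$
The lower semicontinuous weight $\tau=\sum_m2^{-m}\tau_m$ is finite on every $u_n$, so it belongs to $T_+(A)$. But $\tau(y+z)=\infty$, a contradiction. ∎

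### Proof of Theorem 4

*The algebras.* Let $Z$ be a point or the Cantor set. Choose a sequence $(z_k)_{k\ge1}$ in $Z$ with every tail dense. Let $\mathcal K=\mathcal K(\ell^2)$, and identify $M_k$ with $q_k\mathcal Kq_k$, where $q_k$ is the projection onto the first $k$ basis vectors. Define
$$\beta\colon C(Z,\mathcal K)\to\prod_kM_k,\qquad\beta(y)=(q_ky(z_k)q_k)_k.$$
Since $q_kyq_k\to y$ in norm, $\beta$ induces an isometric \*-homomorphism into $\prod M_k/\bigoplus M_k$. Hence
$$B_Z=\bigoplus_kM_k+\beta(C(Z,\mathcal K))+\mathbb C1$$
is a C\*-algebra, and its quotient by $\bigoplus M_k$ is the unitisation of $C(Z,\mathcal K)$.

The algebra $B_Z$ is AF. Indeed, the finite-dimensional subalgebras
$$\bigoplus_{k\le l}M_k+\beta(F\otimes M_l)+\mathbb C1,$$
with $F\subseteq C(Z)$ a finite-dimensional C\*-subalgebra, form a directed family with dense union.

Let $p=(e_{11})_k\in B_Z$, and form $A_Z$ as in (6.1) with $(B_m,p_m)=(B_Z,p)$ for all $m$. Write $A$ for $A_Z$ when $Z$ is a point, and $A'$ when $Z$ is the Cantor set.

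*The positive cones agree.* The algebra $C(Z,\mathcal K)$ has no nonzero bounded trace. So every positive trace on $B_Z$ is uniquely of the form $\sum_{1\le k\le\infty}\mu_k\,\mathrm{tr}_k$, with $\mu_k\ge0$ summable. Here $\mathrm{tr}_k$ is the normalised coordinate trace, and $\mathrm{tr}_\infty$ is the character coming from the unitisation.

Moreover $\mathrm{tr}_k\to\mathrm{tr}_\infty$ pointwise. Thus the probability measures on the compact space $\mathbb N\cup\{\infty\}$ map continuously and bijectively, hence homeomorphically, onto the tracial states of $B_Z$. This identifies $T_+(B_Z)$ with the cone of finite positive measures on that space, and $\hat p$ with integration of $1/k$. Neither depends on $Z$. By Lemma 6.1, $T_+(A)\cong T_+(A')$.

*The real trace spaces differ.* Let $X_n$ be the image of $(u_nAu_n)_{\rm sa}$ in $T_{\mathbb R}(A)^*$, with the quotient norm. Define $X_n'$ likewise for $A'$. These are Banach spaces, and by (2.2) their unions are $T_{\mathbb R}(A)^*$ and $T_{\mathbb R}(A')^*$.

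We have
$$pB_Zp=c_0+\{(g(z_k))_k:g\in C(Z)\}\subseteq\ell^\infty.\tag{6.3}$$
So $u_nAu_n$ is the direct sum of $n$ copies of $B_{\rm point}$ and a commutative algebra with countable spectrum. Therefore $T^b(u_nAu_n)$ is norm separable. The dual $X_n^*$ embeds isometrically in it, so $X_n^*$ is separable too.

Suppose that $T_{\mathbb R}(A)\cong T_{\mathbb R}(A')$ as topological vector spaces. The adjoint $\Psi\colon T_{\mathbb R}(A')^*\to T_{\mathbb R}(A)^*$ is then a linear homeomorphism for the topologies of pointwise convergence.

We use Grothendieck's factorisation theorem [MV, Theorem 24.33]: if a Hausdorff locally convex space is a countable union of continuously embedded Banach spaces, then every continuous linear map from a Banach space into it maps boundedly into one of them. This gives $n$ and $l$ for which the maps
$$X_0'\xrightarrow{\ \Psi\ }X_n\xrightarrow{\ \Psi^{-1}\ }X_l'$$
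are defined and bounded.

Let $C\subseteq u_0A'u_0$ be the self-adjoint part of the copy of $pB_{\rm Cantor}p$ in coordinate $m=l+1$. Each trace $y\mapsto\mathrm{Tr}(y_{l+1,k})$ belongs to $T_+(A')$ and has norm one on $u_lA'u_l$. Together these traces compute the norm of $C$. So $x\mapsto\hat x$ is an isometry $C\to X_l'$.

This isometry factors boundedly through $X_n$. Thus $C$ is isomorphic to a closed subspace of $X_n$, and $C^*$ is separable. But by (6.3), $C/c_0$ is the space of continuous real functions on the Cantor set, whose dual is not separable. This is a contradiction. ∎

## 7. Threadlike groups

We recall some standard facts. The algebra $C^*(G_d)$ is separable and liminal. By Kirillov theory [CG], each irreducible representation is either one-dimensional or equivalent to a representation $\pi_p$ on $L^2(\mathbb R)$, where $p$ is a nonconstant real polynomial of degree at most $d$ and
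$$d\pi_p(X)=\frac d{dt},\qquad d\pi_p(Y_j)=ip^{(j)}(t).$$
Every $\pi_p$ is irreducible, and translating $p$ gives an equivalent representation. Write $\theta_p=\mathrm{Tr}\circ\pi_p$.

Let $h\in L^1(G_d)$ be the heat kernel at time one of the sub-Laplacian $L=-X^2-Y_0^2$ [Hu; Fo, §3]. For every irreducible $\pi$ we have $\pi(h)=\exp(-\overline{d\pi(L)})$. In particular,
$$\pi_p(h)=\exp(-H_p),\qquad H_p=-\frac{d^2}{dt^2}+p(t)^2.$$
Every $\pi(h)$ is an injective positive contraction, so $h$ is a strictly positive contraction in $C^*(G_d)$.

For $\lambda\ge1$, choose a continuous $\phi_\lambda\colon[0,1]\to[0,1]$ equal to $0$ on $[0,\exp(-4\lambda^2)]$ and to $1$ on $[\exp(-\lambda^2),1]$. Put $e_\lambda=\phi_\lambda(h)$, an element of the Pedersen ideal. Then $(e_{2^n})_n$ is a standard approximate unit. If $N_p(\lambda)$ is the number of eigenvalues of $H_p$ less than $\lambda^2$, then
$$N_p(\lambda)\le\theta_p(e_\lambda)\le N_p(2\lambda).\tag{7.1}$$
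Put $S_p(\lambda)=\{t\in\mathbb R:|p(t)|<\lambda\}$.

**Lemma 7.1.**

1. *$N_p(\lambda)\le d+\lambda|S_p(\lambda)|$, and $N_p(\lambda)=0$ if $S_p(\lambda)$ is empty.*
2. *If $|p|\le\lambda$ on an interval $I$, then $N_p(2\lambda)\ge\lfloor\lambda|I|/4\rfloor$.*

*Proof.* This is Dirichlet–Neumann bracketing for the quadratic form $\int(|u'|^2+p^2|u|^2)$.

(1) Since $p^2$ has at most $2d-1$ critical points, $S_p(\lambda)$ has at most $d$ components. A component $I$ is a bounded interval with at most $1+\lambda|I|$ Neumann eigenvalues below $\lambda^2$. If $u$ is orthogonal to the corresponding eigenfunctions on every component, the form is at least $\lambda^2\|u\|^2$. Apply the min–max principle.

(2) The interval $I$ has at least $\lfloor\lambda|I|/4\rfloor$ Dirichlet eigenvalues not exceeding $\lambda^2$. On the span of their eigenfunctions, extended by zero, the form is at most $2\lambda^2\|u\|^2$. Apply min–max again. ∎

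**Proof of Theorem 5.** By Theorem 1, we must decide when (E) holds. The extreme traces are the positive multiples of the $\theta_\pi$.

*The case $d\ge3$.* We show that (E) fails at $a=e_4$. Given $b$, use (2.2) to choose $C$ and $\mu\ge1$ with $\hat b\le C\hat e_\mu$. Put $R=2\mu$ and consider the cubics
$$p_T(t)=R+t(1-t/T)^2,\qquad T\ge1.$$
Lemma 7.1 and (7.1) give three estimates.

* We have $p_T\ge R$ for $t\ge0$, and $p_T\le R+t$ for $t\le0$. So $S_{p_T}(R)\subseteq(-2R,0)$, and $\theta_{p_T}(b)\le C(d+2R^2)$.
* As $T\to\infty$, $p_T\to R+t$ locally uniformly. For large $T$ we thus have $|p_T|\le2$ on $[-R-1,-R+1]$, and $\theta_{p_T}(a)\ge N_{p_T}(4)\ge1$.
* If $|t-T|\le\sqrt T$, then $R\le p_T(t)\le R+2$. So $\theta_{p_T}(e_{2R+4})\ge\lfloor\sqrt T\rfloor$.

Put $\varepsilon=1/(C(d+2R^2))$. For large $T$, the traces $\varepsilon\theta_{p_T}$ lie in the set appearing in (E), and they are unbounded at $e_{2R+4}$. Hence (E) fails.

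*The case $d\le2$.* Given $a$, choose $C$ and $\lambda\ge1$ with $\hat a\le C\hat e_\lambda$, and put $b=e_{8\lambda}$. By (2.2) and (P3), it suffices to find, for each $\nu\ge1$, a constant $C_\nu\ge1$ such that
$$\theta_\pi(e_\nu)\le C_\nu\,\theta_\pi(b)\qquad\text{whenever }\theta_\pi(e_\lambda)>0.$$
If $\pi$ is one-dimensional, then $\pi(b)=1$ and this is immediate.

Let $\pi=\pi_p$. Then $N_p(2\lambda)\ge1$, so after translating $p$ we may assume $|p(0)|<2\lambda$. Write
$$p(t)=p(0)+\beta t+\gamma t^2,\qquad k=\max(|\beta|,|\gamma|^{1/2})>0.$$
For $|t|\le1/k$ we have $|p(t)|\le2\lambda+2\le4\lambda$. Therefore
$$\theta_p(b)\ge N_p(8\lambda)\ge\max(1,\lfloor1/k\rfloor)\ge\max\big(1,\tfrac1{2k}\big).\tag{7.2}$$

Put $r=2\nu+2\lambda$. Let $t\in S_p(2\nu)$, so that $|\beta t+\gamma t^2|<r$. Let $\delta$ be the distance from $t$ to the nearest root of $\beta t+\gamma t^2$. Factoring this polynomial gives
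$$r>|\beta t+\gamma t^2|\ge\max\big(|\gamma|\delta^2,\ \tfrac12|\beta|\delta\big).$$
Hence $\delta<2r/k$. There are at most two roots, so $|S_p(2\nu)|\le8r/k$. Finally, by (7.1), Lemma 7.1 and (7.2),
$$\theta_p(e_\nu)\le N_p(2\nu)\le2+\frac{16\nu r}k\le(2+32\nu r)\,\theta_p(b).$$
Thus (E) holds. ∎
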